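\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathscr E}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Strong uniqueness and endpoint rates for cylinders\\ over compact shrinkers in Ricci flow}
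\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong uniqueness of tangent flows modeled on $\R^k\times N$ or a finite quotient, where $N$ is a compact Ricci shrinker on which an explicit finite-dimensional quadratic form is definite. This covers every Einstein manifold and also non-Einstein shrinkers, among them all compact K\"ahler--Ricci shrinker surfaces. The main step is a {\L}ojasiewicz inequality for the pointed $\WW$-entropy with the endpoint exponent $\min\{\gamma_N,3/4\}$, where $\gamma_N$ is a {\L}ojasiewicz exponent of $N$. The resulting rates are $s^{-1}$ for round cylinders and $s^{-1/2}$ for an obstruction of order three. Examples show that neither can be improved.
\end{abstract}

\tableofcontents

\section{Introduction}

A singularity of a Ricci flow is studied through its tangent flows, the limits of parabolic rescalings about the singular point. Even when the limit is unique, it is reached at different scales through unrelated diffeomorphisms. Strong uniqueness, as formulated by Fang and Li \cite{FL1}, asks for convergence through one fixed embedding, with a rate in the logarithmic time $s$.

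Fang and Li proved strong uniqueness for round cylinders, with rate $s^{-1+\epsilon}$ \cite{FL1}. In \cite{FL2} they obtained the rate $s^{-1/2+\epsilon}$ for $\R^k\times N$, where $N$ is Einstein, has an obstruction of order three and satisfies a spectral condition. Li \cite{Li1} recently treated all closed positive Einstein manifolds $N$, with any rate strictly below a critical one. See also Bamler--Lai \cite{BL} for round cylinders and Li--Yan--Zhang \cite{LYZ} for asymptotically conical shrinkers. In this paper we allow the compact factor to be non-Einstein, and we reach the critical rate.

Let $(N^m,g_N,f_N)$ be a closed connected Ricci shrinker, $\Ric+\na^2f_N=g_N/2$, with entropy $\Theta_N$ and probability measure $\dd\nu_N=(4\pi)^{-m/2}e^{-f_N}\dd V$. Let $k\ge1$ and $n=m+k$. Let $\Gamma$ be a finite, possibly trivial, group acting freely on $\R^k\times N$ and preserving the metric and the potential. Our model and its entropy are
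\[
(\bar M,\bar g,\bar f)=\Big((\R^k\times N)/\Gamma,\ g_E+g_N,\ \frac{|x|^2}4+f_N-\log|\Gamma|\Big),\qquad \Theta=\Theta_N-\log|\Gamma|.
\]
Put $\phi_N=f_N-\int f_N\dd\nu_N$ and $\LL_N=\Delta_{f_N}+2\Rm$. For integers $l\ge1$ define
\[
\EE_l=\Big\{v\in C^\infty(S^2T^*N):\ \Div_{f_N}v=0,\ \LL_Nv=\frac l2v\Big\},\qquad Q_l(v)=\int_N(\phi_N+l)|v|^2\dd\nu_N .
\]
Each $\EE_l$ is finite-dimensional, only finitely many are nonzero, and $\Ric\in\EE_2$.

\begin{defn}\label{def:definite}
$N$ is \textbf{definite} if the forms $Q_l|_{\EE_l}$, $l\ge1$, are all positive definite or all negative definite.
\end{defn}

No spectral information is needed if $\phi_N>-1$. Thus every Einstein manifold is definite. So are the Koiso--Cao shrinkers on the one-point blow-ups of $\CP^d$, the Wang--Zhu shrinker on the two-point blow-up of $\CP^2$, and the product of any one of them with an Einstein manifold (Proposition \ref{prop:examples}).

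Write $\Phi(g,f)=g/2-\Ric-\na^2f$. By Sun--Wang \cite[Lemmas 2.2 and 3.1]{SW}, for $g$ near $g_N$ Perelman's $\boldsymbol\mu(g,1)$ has a unique minimizer $f_g$, which depends analytically on $g$, and
\begin{equation}\label{eq:SW}
|\boldsymbol\mu(g,1)-\Theta_N|\le C\|\Phi(g,f_g)\|_{L^2}^{2\gamma_N}
\end{equation}
for some $\gamma_N\in(1/2,1]$. We fix any such $\gamma_N$ and set
\[
\gamma=\min\Big\{\gamma_N,\frac34\Big\},\qquad \theta=\frac{2\gamma-1}{2-2\gamma}\in(0,1].
\]
If $N$ has no infinitesimal solitonic deformations, we may take $\gamma_N=1$, so $(\gamma,\theta)=(3/4,1)$. If $N$ has an obstruction of order three, we may take $\gamma_N=2/3$, so $(\gamma,\theta)=(2/3,1/2)$. The latter is \cite[Corollary 3.23]{FL2} without Euclidean factor, applied in Ebin's slice.

Let $(M^n,g(t))_{t\in[-T,0)}$ be a closed Ricci flow with entropy bounded below by $-Y$, and let $z$ be a point in the time-zero slice of its completion, as in \cite{FL1,FL2}. Let $f_z$ be the potential of the conjugate heat kernel at $z$, and $\WW_z(\tau)$ the pointed entropy. If $\varphi_t$ is the flow of $-\na f_z(t)$, the modified Ricci flow is
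\[
g^z(s)=e^s\varphi_{-e^{-s}}^*g(-e^{-s}),\qquad f^z(s)=\varphi_{-e^{-s}}^*f_z(-e^{-s}).
\]
We write $[\,\cdot\,]_l=\sum_{j\le l}|\na_{\bar g}^j(\cdot)|_{\bar g}$.

\begin{thm}[Strong uniqueness]\label{thm:main}
Suppose that $N$ is definite and that one tangent flow at $z$ is generated by $(\bar M,\bar g,\bar f)$. Then there is a smooth open embedding $\psi:\bar M\to M$ with the following property. For every $l\ge0$ and $c\in(0,2\theta)$ there are $C$ and $\bar s$ such that, for all $s\ge\bar s$,
\begin{equation}\label{eq:main}
[\psi^*g^z(s)-\bar g]_l+[\psi^*f^z(s)-\bar f]_l\le C(1+|\bar f|)^Ce^{\bar f/2}\,s^{-\theta}\quad\text{on }\{\bar f\le c\log s\}.
\end{equation}
Moreover, $0\le\Theta-\WW_z(e^{-s})\le Cs^{-2\theta-1}$.
\end{thm}

For Einstein $N$, the estimate of \cite[Theorem 1.1]{Li1} has right-hand side $Ce^{\bar f/2}s^{-\theta'}$ with $\theta'<\theta$; our $2\gamma$ plays the role of the exponent $p$ there. That bound follows from \eqref{eq:main}, since $|\bar f|\le C\log s$ on the region considered. For non-Einstein $N$ we know of no earlier uniqueness theorem for general Ricci flows.

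Theorem \ref{thm:main} rests on an inequality that needs closeness to the model at a single scale. We call $(M,g,f)$ \textbf{$\delta$-close} to the model if some embedding $\psi$ of $\{\bar f\le\delta^{-1}\}$ into $M$ satisfies $[\psi^*g-\bar g]_{[1/\delta]}+[\psi^*f-\bar f]_{[1/\delta]}\le\delta$.

\begin{thm}[{\L}ojasiewicz inequality]\label{thm:loja}
Suppose that $N$ is definite. There are $\delta,C>0$, depending only on the model, $\gamma_N$ and $Y$, such that if $10\tau\le T$ and $(M,\tau^{-1}g(-\tau),f_z(-\tau))$ is $\delta$-close to the model, then
\begin{equation}\label{eq:loja}
|\WW_z(\tau)-\Theta|\le C\big(\WW_z(\tau/2)-\WW_z(2\tau)\big)^\gamma .
\end{equation}
The point $z$ may be regular or singular.
\end{thm}

This inequality was proved for exponents below $3/4$ in \cite{FL1} and below $2/3$ in \cite{FL2}, for the models considered there. Both endpoints are optimal.

\begin{thm}[Optimality]\label{thm:sharp}
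Let $k\ge1$. For $N=S^m$, $m\ge2$, where $\theta=1$, and for $N=S^2\times S^2$, where $\theta=1/2$, there is a closed Ricci flow with tangent flow $\R^k\times N$ for which the left side of \eqref{eq:main}, with $l=2$, is not $o(s^{-\theta})$ on compact sets. For these flows \eqref{eq:loja} fails with every exponent larger than $3/4$ and $2/3$, respectively.
\end{thm}

We do not settle the case of an arbitrary compact shrinker. Definiteness is used only in Proposition \ref{prop:hessian}, but it is not automatic: Example \ref{ex:negative} gives a compact shrinker for which it fails.

The proof follows the improvement--extension scheme of Colding--Ilmanen--Minicozzi \cite{CIM}, adapted to Ricci flow in \cite{CM,LZ,FL1}. We carry out both halves without gauge fixing. For the improvement, we follow Colding--Minicozzi \cite{CM} in measuring the failure of splitting by the Hessians of low eigenfunctions of $\Delta_f$. An integral identity and a maximum principle bound these Hessians by the square root of the shrinker defect. For Einstein $N$, the identity is an intrinsic form of the radial obstruction of Fang--Li \cite{FL3}. We then compare the entropy with that of an averaged cross-section. This has a finite-dimensional counterpart in \cite[Section 2]{Li1}, where the exponent $\min\{\gamma_N,3/4\}$ already appears for a stationary inequality. For the extension, we show that the pointed Nash entropy is almost constant along the modified flow. This quantifies the invariance of the heat kernel under a soliton flow, which goes back to Bamler \cite{Ba2}.

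Section \ref{sec:pre} collects the background. Section \ref{sec:static} proves the estimates on one time-slice, and Section \ref{sec:flow} proves Theorems \ref{thm:loja} and \ref{thm:main}. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Weighted manifolds}
For a pair $(g,f)$ on an $n$-manifold let $\dd\nu=(4\pi)^{-n/2}e^{-f}\dd V_g$, $\Delta_f=\Delta-\na_{\na f}$, $\Div_f=\Div-\iota_{\na f}$ and $\LL=\Delta_f+2\Rm$. Put
\[
w=2\Delta f-|\na f|^2+\scal+f-n,\qquad \VV=\int\dd\nu,\qquad \WW=\int w\dd\nu .
\]
The definitions and the contracted Bianchi identity give
\begin{equation}\label{eq:w}
\mathrm dw=-2\Div_f\Phi,\qquad w=f-\scal-|\na f|^2-2\Tr\Phi=\Delta_ff+f-\frac n2-\Tr\Phi .
\end{equation}
For a variation $(h,q)$ of $(g,f)$ put $\sigma=\frac12\Tr h-q$. We use the standard formulas (see \cite[Section 2]{FL3})
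\begin{gather}
D\Phi(h,q)=\tfrac12\LL h-\operatorname{sym}\na\Div_fh+\na^2\sigma+\tfrac12(\Phi\circ h+h\circ\Phi),\label{eq:DPhi}\\
D\VV(h,q)=\int\sigma\dd\nu,\qquad D\WW(h,q)=\int\big(\la\Phi,h\ra+(w-1)\sigma\big)\dd\nu .\label{eq:DW}
\end{gather}

By the Bochner formula, the first nonzero eigenvalue of $-\Delta_{f_N}$ exceeds $1/2$, since equality would produce a nonzero parallel gradient on a closed manifold.

\begin{lem}\label{lem:compact}
If $(g,f)$ is a pair on $N$ with $\VV=1$, sufficiently close to $(g_N,f_N)$ in the smooth topology, then $|\WW(g,f)-\Theta_N|\le C\|\Phi(g,f)\|_{C^2}^{2\gamma_N}$.
\end{lem}
\begin{proof}
Let $\eta=\|\Phi(g,f)\|_{C^2}$. By \eqref{eq:w}, $w(g,f)$ is within $C\eta$ of a constant in $C^1$, while $w(g,f_g)$ is constant. Consider the map $(f,c)\mapsto(w(g,f)-c,\VV(g,f))$ from $C^{2,1/2}\times\R$ to $C^{0,1/2}\times\R$. At $(g_N,f_N)$ its differential is $(q,c)\mapsto((2\Delta_{f_N}+1)q-c,-\int q\dd\nu_N)$, which is invertible by the eigenvalue bound. Hence $\|f-f_g\|_{C^2}\le C\eta$, and $|\Phi(g,f_g)|\le C\eta$. Since $f_g$ is a constrained critical point, $\WW(g,f)=\boldsymbol\mu(g,1)+O(\eta^2)$. Now apply \eqref{eq:SW}.
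\end{proof}

\subsection*{Ricci flows with bounded entropy}
Let $g(t)$, $t\in[-10,0)$, be a closed Ricci flow whose pointed Nash entropies satisfy $\NN_{x,t}(\tau)\ge-Y$. Write the conjugate heat flow at $z$ as $\dd\nu_t=(4\pi\tau)^{-n/2}e^{-f}\dd V_{g(t)}$, with $\tau=-t$. It is a locally smooth limit of conjugate heat kernel measures based at times tending to $0$. Along the flow, put
\[
\Phi=\frac g2-\tau(\Ric+\na^2f),\qquad w=\tau(2\Delta f-|\na f|^2+\scal)+f-n,
\]
so that $\WW_z(\tau)=\int w\dd\nu_{-\tau}$. Let $r_{\Rm}(x,t)$ be the supremum of all $r$ such that $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t+r^2]$. We use the following results at times $t\ge-5$.

\begin{enumerate}[label=(F\arabic*)]
\item For $\nu_t$, and for every conjugate heat kernel, $w\le0$ \cite[Section 9]{Pe} and $f\ge-C(n,Y)$ \cite[Theorem 7.1]{Ba1}. The Poincar\'e inequality $\operatorname{Var}_{\nu_t}u\le2\tau\int|\na u|^2\dd\nu_t$ holds \cite{HN}. Both $\WW$ and $\NN$ are nonincreasing in $\tau$, and $-2Y\le\WW\le0$.
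\item There is $\epsilon_n>0$ such that $\NN_{x,t}(r^2)\ge-\epsilon_n$ implies $r_{\Rm}(x,t)\ge\epsilon_nr$. Conversely, $r_{\Rm}(x,t)\ge r$ implies $\NN_{x,t}(c r^2)\ge-\epsilon_n/2$ for some $c=c(n,Y)>0$ \cite[Section 10]{Ba1}.
\item If $r\le1$ and $|\Rm|\le r^{-2}$ on $B_t(x,r)$, then this ball has volume at least $cr^n$, and $r_{\Rm}(x,t)\ge cr$, where $c=c(n,Y)>0$. This is noncollapsing together with forward and backward pseudolocality; see \cite[Theorem 6.1]{Ba1}, \cite[Theorem 10.3]{Pe} and \cite[Theorem 2.47]{Ba2}.
\end{enumerate}

Integrating $w\le0$ against $e^{-f/2}\dd V$ and using $\tau\scal\ge-C(n)$ gives $\int(f-C)e^{f/2}\dd\nu_t\le0$. As $(C+1-y)e^{y/2}$ is bounded above, it follows that
\begin{equation}\label{eq:moment}
\int e^{f/2}\dd\nu_t\le C(n).
\end{equation}
The potential satisfies $\mathrm dw=-2\Div_f\Phi$ and
\begin{gather}
(\partial_t-\Delta_L)\Phi=\na^2w,\qquad (\partial_t+\Delta-2\na_{\na f})w=2\tau^{-1}|\Phi|^2,\label{eq:evol}\\
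\partial_t(\tau f)=-w-\tau\scal-\Tr\Phi .\label{eq:tauf}
\end{gather}
The first equation follows from $(\partial_t-\Delta)(\tau f)=-w-n/2$ by taking Hessians, the second is Perelman's, and the third is a rewriting of the conjugate heat equation.

The modified flow satisfies $\partial_sg=2\Phi$ and $\partial_sf=\Tr\Phi$. Its measure $\nu$ is independent of $s$, and $\frac{\mathrm d}{\mathrm ds}\WW=2\int|\Phi|^2\dd\nu$. Finally, if one tangent flow at $z$ is generated by the model, then $(M,g^z(s_i),f^z(s_i))$ converges smoothly to $(\bar M,\bar g,\bar f)$, in the pointed sense, for some $s_i\to\infty$ \cite[Section 2]{FL1}.

\section{Variational estimates near generalized weighted cylinders}\label{sec:static}

In this section $N$ is definite. We consider closed weighted manifolds $(M_i,g_i,f_i,p_i)$ converging smoothly to $(\bar M,\bar g,\bar f,\bar p)$, where $\bar p$ minimizes $\bar f$, and numbers $\rho_i\to\infty$. We drop the index $i$ and pass to subsequences freely. Constants are independent of $i$. Let $\Omega_r$ be the component of $\{f\le r\}$ that contains $p$, and set
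\[
\alpha=e^{-0.26\rho},\qquad \kappa=0.27,\qquad \la f\ra=1+|f| .
\]
With these choices $3\kappa<1$, and the four quantities $\alpha^2e^{\rho/2}$, $\alpha^{-1}e^{-\kappa\rho}$, $\alpha e^{0.9\kappa\rho}$ and $\alpha^{-3}e^{-0.8\rho}$ are exponentially small in $\rho$. For a tensor $T$ and a positive function $b$, we write $T=\OO(b)$ if $|\na^jT|\le C_j\la f\ra^{C_j}b$ for every $j\ge0$. On $\bar M$ the same notation refers to $\bar g$ and $\bar f$.

\begin{defn}
The sequence is \textbf{regular up to height $\rho$} if, on $\Omega_\rho$,
\[
|\na^j\Rm|\le C_j,\quad \operatorname{inj}\ge C^{-1},\quad f\ge-C,\quad |w|\le C,\quad f=\OO(1),\quad \Phi=\OO(\alpha^2e^{f/2}).
\]
\end{defn}

\begin{thm}\label{thm:static}
Suppose that the sequence is regular up to height $\rho$. Then $w\to\Theta$ uniformly on $\Omega_\rho$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any $x_i\in\Omega_{0.8\rho}$, a subsequence of $(M_i,g_i,x_i)$ converges smoothly to a manifold covered by $\R^k\times N$.
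\item If $\nu(\Omega_\rho)=1+O(\alpha^3)$, then $\int_{\Omega_\rho}w\dd\nu=\Theta+O(\alpha^{4\gamma})$.
\end{enumerate}
\end{thm}

The proof takes up the rest of the section.

\subsection*{Sublevel sets and a maximum principle}
On $\Omega_\rho$ the tensor $\Phi$ tends to zero uniformly, with all its derivatives. By \eqref{eq:w},
\begin{equation}\label{eq:basic}
|\na f|^2=f+O(1),\qquad \Delta_ff=-f+O(1),\qquad |\na^2f|\le C .
\end{equation}
Choose a large fixed $r_0$ such that $|\na f|^2\ge f/2$ wherever $f\ge r_0$. The gradient flow retracts $\Omega_\rho$ onto $\Omega_\rho\cap\{f\le r\}$ for $r_0\le r\le\rho$. Hence the latter set is connected and equals $\Omega_r$. For fixed $r$ it converges to $\{\bar f\le r\}$.

Each $x\in\Omega_\rho$ is joined to $p$ by a path of length at most $C\la f(x)\ra^{1/2}$ on which $f\le f(x)+C$. Integrating \eqref{eq:w} along such paths gives
\begin{equation}\label{eq:wconst}
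w-w(p)=\OO(\alpha^2e^{f/2}),
\end{equation}
so $w\to\Theta$ uniformly. The volume $V(r)$ of $\Omega_r$ satisfies $CV\ge\int_{\Omega_r}\Delta f=\int_{\partial\Omega_r}|\na f|\ge\frac r2V'$, so it grows polynomially. Therefore, for fixed $c<1$ and $A\ge0$,
\begin{equation}\label{eq:tail}
\int_{\Omega_\rho}\la f\ra^Ae^{cf}\dd\nu\le C,\qquad \int_{\Omega_\rho\setminus\Omega_r}\la f\ra^Ae^{cf}\dd\nu\le Cr^Ce^{-(1-c)r}.
\end{equation}

Because of the retraction, the covering $\R^k\times N\to\bar M$ induces a $\Gamma$-covering of $\Omega_\rho$. We pass to this covering and add $\log|\Gamma|$ to $f$. This preserves the total measure, changes $w$ and $\Theta$ by the same constant, and shifts all heights by a bounded amount, which is harmless below. So we assume from now on that $\bar M=\R^k\times N$.

\begin{lem}\label{lem:barrier}
For each $\Lambda\ge1$ there is $r_\Lambda\ge r_0$ with the following property. Let $r_\Lambda<r\le\rho$ and $b\ge0$. If a tensor $T$ satisfies $|\Delta_fT|\le\Lambda|T|+be^{\kappa f}$ on $\Omega_r$ and $|T|\le be^{\kappa f}$ on $\partial\Omega_r$, then
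\[
|T|\le\la f\ra^{\Lambda+1}\sup_{\Omega_{r_\Lambda}}|T|+be^{\kappa f}\quad\text{on }\Omega_r .
\]
\end{lem}
\begin{proof}
By \eqref{eq:basic}, if $r_\Lambda$ is large, then on $\{f\ge r_\Lambda\}$
\begin{gather*}
(\Delta_f+\Lambda)f^{\Lambda+1}=(-1+O(f^{-1}))f^{\Lambda+1}<0,\\
(\Delta_f+\Lambda)e^{\kappa f}=(-\kappa(1-\kappa)f+O(1))e^{\kappa f}\le-e^{\kappa f}.
\end{gather*}
Let $G=|T|-be^{\kappa f}-f^{\Lambda+1}\sup_{\Omega_{r_\Lambda}}|T|$. It is nonpositive on the boundary of $\{r_\Lambda\le f\le r\}$. By Kato's inequality, $(\Delta_f+\Lambda)G\ge0$ wherever $G>0$. Hence $G/f^{\Lambda+1}$ has no positive interior maximum.
\end{proof}

Interior elliptic estimates will be applied on balls of radius $c\la f\ra^{-1}$. They cost a power of $\la f\ra$ and one unit of height.

\subsection*{The Hessian estimate}
Let $u_0,\dots,u_k$ be the first $k+1$ Dirichlet eigenfunctions of $-\Delta_f$ on $\Omega_\rho$, orthonormal in $L^2(\nu)$, with eigenvalues $\lambda_j$. Cutting off $1,x_1,\dots,x_k$ shows that $\lambda_0\to0$ and $\limsup\lambda_k\le1/2$. Lemma \ref{lem:barrier} gives $|u_j|\le C\la f\ra^2$, and so $u_j=\OO(1)$ on $\Omega_{\rho-1}$. By \eqref{eq:tail}, the $u_j$ converge smoothly to orthonormal eigenfunctions on $\bar M$. The eigenvalue bound on $N$ shows that $u_1,\dots,u_k$ converge to a basis of the linear functions on $\R^k$, and that $\lambda_1,\dots,\lambda_k\to1/2$.

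\begin{prop}\label{prop:hessian}
For $1\le j\le k$ we have $\lambda_j=\frac12+O(\alpha^2)$, and $\na^2u_j=\OO(\alpha e^{\kappa f})$ on $\Omega_{\rho-2}$.
\end{prop}
\begin{proof}
Write $u=u_j$, $\lambda=\lambda_j$ and $S=\na^2u$. Let $\equiv$ denote equality on $\Omega_{\rho-1}$ up to $\OO(\alpha^2e^{f/2})$. Commuting derivatives gives
\begin{equation}\label{eq:comm}
\Div_fS\equiv\Big(\frac12-\lambda\Big)\mathrm du,\qquad \LL S\equiv(1-\lambda)S,\qquad \LL\,\Ric\equiv\Ric .
\end{equation}
These are the usual shrinker identities (see \cite{CM}). The errors are linear in $\Phi,\na\Phi,\na^2\Phi$, with coefficients in $\OO(1)$.

\emph{Step 1: an integral identity.} Let $\chi$ be a cutoff function of $f$ that equals $1$ on $\Omega_{\rho-3}$ and vanishes outside $\Omega_{\rho-2}$. In this proof $\int$ denotes integration against $\chi\dd\nu$. By \eqref{eq:tail}, the errors in \eqref{eq:comm}, and all terms containing $\na\chi$, contribute $O(\alpha^2)$ when paired with tensors in $\OO(1)$. The first formula in \eqref{eq:comm} gives
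\begin{equation}\label{eq:bochner}
\int|S|^2=\Big(\lambda-\frac12\Big)\int|\na u|^2+O(\alpha^2).
\end{equation}
Next, $\LL(u\,\Ric)\equiv(1-\lambda)u\,\Ric+2\na_{\na u}\Ric$. Pair this with $S$, and use the symmetry of $\LL$ and the second formula in \eqref{eq:comm}. We get $\int\la\na_{\na u}\Ric,S\ra=O(\alpha^2)$. Since $\na\Ric\equiv-\na\na^2f$,
\begin{equation}\label{eq:orth}
\int\la\na_{\na u}\na^2f,S\ra=O(\alpha^2).
\end{equation}
Let $\Xi=[\na u,\na f]$. By the first Bianchi identity, $\na\Xi$ differs from $\na_{\na u}\na^2f-\na_{\na f}S$ by the commutator of $\na^2f$ with $S$ and by the curvature endomorphism $\Rm(\na u,\na f)$, up to signs. Both are skew-symmetric. Hence
\[
\la\na_{\na u}\na^2f,S\ra=\frac12\la\na f,\na|S|^2\ra+\la\na\Xi,S\ra .
\]
Integrating by parts in \eqref{eq:orth}, we obtain
\[
\frac12\int(-\Delta_ff)|S|^2+\Big(\lambda-\frac12\Big)\int\la\Xi,\na u\ra=O(\alpha^2).
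\]
As $u$ converges to a linear function, $\Xi-\frac12\na u\to0$ locally. Thus $\int\la\Xi,\na u\ra=(\frac12+o(1))\int|\na u|^2$, and \eqref{eq:bochner} yields
\begin{equation}\label{eq:key}
\int(1-\Delta_ff)|S|^2=o(1)\int|S|^2+O(\alpha^2).
\end{equation}

\emph{Step 2: a pointwise bound.} Apply Lemma \ref{lem:barrier} to $S$ on $\Omega_{\rho-1}$, with $b=\rho^Ce^{-\kappa\rho}=o(\alpha)$ and a fixed $\Lambda$. Its hypotheses follow from \eqref{eq:comm} and $S=\OO(1)$. With $a=\sup_{\Omega_{r_\Lambda}}|S|$, which tends to $0$, we obtain
\begin{equation}\label{eq:Sbound}
|S|\le a\la f\ra^{\Lambda+1}+o(\alpha)e^{\kappa f}.
\end{equation}
It suffices to prove $a\le C\alpha$. The proposition then follows from \eqref{eq:Sbound}, \eqref{eq:bochner} and interior estimates.

\emph{Step 3: the obstruction.} Suppose that $a/\alpha\to\infty$. Then $S/a$ converges smoothly to a tensor $S_\infty\ne0$ of polynomial growth on $\bar M$. By \eqref{eq:bochner} and \eqref{eq:Sbound}, $\lambda-\frac12=O(a^2)$. Hence $\LL S_\infty=\frac12S_\infty$ and $\Div_{\bar f}S_\infty=0$. Since $2\kappa<1$, we may pass to the limit in \eqref{eq:key}:
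\begin{equation}\label{eq:limit}
\int_{\bar M}\Big(1+\phi_N+\frac{|x|^2}4-\frac k2\Big)|S_\infty|^2\dd\bar\nu=0 .
\end{equation}
On components with an index tangent to $\R^k$, the operator $\LL$ equals $\Delta_{\bar f}\le0$. So these components of $S_\infty$ vanish. Expanding in orthonormal Hermite polynomials $H_I$ of degree $|I|$ gives a finite sum
\[
S_\infty=\sum_IH_I(x)v_I,\qquad v_I\in\EE_{|I|+1}.
\]
If $|I|\ne|J|$, then $v_I\perp v_J$ in $L^2(\nu_N)$. If $|I|=|J|$, then the Gaussian integral of $(|x|^2/4-k/2)H_IH_J$ equals that of $\frac12x\cdot\na(H_IH_J)$, which is $|I|\delta_{IJ}$. Therefore \eqref{eq:limit} reads $\sum_IQ_{|I|+1}(v_I)=0$. Definiteness forces $S_\infty=0$, a contradiction.
\end{proof}

\subsection*{Comparison with a product}

\begin{lem}\label{lem:chart}
There are pairs $(g_1,f_1)\to(g_N,f_N)$ on $N$ and embeddings $\Psi$ of $\{|x|^2/4\le0.85\rho\}\times N$ into $\Omega_{0.9\rho}$ such that
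\[
\Psi^*(g,f)=\Big(g_E+g_1,\ \frac{|x|^2}4+f_1\Big)+\OO(\alpha e^{\kappa\bar f}).
\]
The image of $\{|x|^2/4\le0.84\rho\}\times N$ contains $\Omega_{0.83\rho}$.
\end{lem}
\begin{proof}
Put $\varepsilon=\alpha e^{\kappa f}$. On $\Omega_{0.9\rho}$, every term in $\OO(\varepsilon)$ is exponentially small in $\rho$. After a linear change of $u=(u_1,\dots,u_k)$, we may assume that $u\to x$ and that the matrix $G_{jl}=\la\na u_j,\na u_l\ra$ is the identity at $p$. By Proposition \ref{prop:hessian} and integration along paths from $p$,
\[
G=I+\OO(\varepsilon),\qquad \la\na f,\na u\ra=\Delta u-\Delta_fu=\frac u2+\OO(\varepsilon).
\]
The vector fields $X_j=\sum_lG^{jl}\na u_l$ therefore satisfy
\begin{equation}\label{eq:X}
X_ju_l=\delta_{jl},\qquad \na X_j=\OO(\varepsilon),\qquad X_j\Big(f-\frac{|u|^2}4\Big)=\OO(\varepsilon).
\end{equation}
The implicit function theorem gives embeddings $\iota:N\to\{u=0\}$ that converge to the inclusion of $\{0\}\times N$. Set $(g_1,f_1)=\iota^*(g,f)$. Write $X_x=\sum x_jX_j$, and let $\Psi_t(x,y)$, $0\le t\le1$, be the integral curve of $X_x$ starting at $\iota(y)$. Along it, $u=tx$ and $f=t^2|x|^2/4+f_1(y)+o(1)$. So the curve stays in $\Omega_{0.9\rho}$, and on it $\varepsilon\le C\alpha e^{\kappa\bar f(x,y)}$. Put $\Psi=\Psi_1$.

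For a tangent vector $v$ at $(x,y)$, the field $J_v=\mathrm d\Psi_t(v)$ solves
\[
\na_tJ_v=\na_{J_v}X_x+X_{\mathrm dx(v)} .
\]
Each higher covariant derivative of $\Psi_t$ solves a linear equation with the same small coefficient $\na X_x$. The source is polynomial in $x$, in the lower derivatives of $\Psi_t$, and in bounded tensors. By induction, all derivatives of $\Psi_t$ are bounded by powers of $1+|x|$. The estimate for $\Psi^*f$ now follows from \eqref{eq:X}.

For the metric, let $\hat J_v=J_v-tX_{\mathrm dx(v)}$. Then $\mathrm du(\hat J_v)=0$, so $\hat J_v$ is orthogonal to all $X_j$. Also
\[
\na_t\hat J_v=\na_{J_v}X_x-t\na_{X_x}X_{\mathrm dx(v)} .
\]
Thus the tensor $\la\hat J_v,\hat J_{v'}\ra$ equals $g_1$ at $t=0$ and has $t$-derivative $\OO(\alpha e^{\kappa\bar f})$. The estimate for $\Psi^*g$ follows from
\[
\Psi^*g(v,v')=\sum G^{jl}\mathrm dx_j(v)\mathrm dx_l(v')+\la\hat J_v,\hat J_{v'}\ra|_{t=1}.
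\]

The map $\Psi$ is injective, because $u\circ\Psi=x$ and the flow of each $X_x$ is injective. So it is an embedding. Finally, $\Omega_{0.83\rho}$ is connected, meets the image of $\{|x|^2/4\le0.84\rho\}\times N$, and avoids the boundary of that image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
By \eqref{eq:basic}, a ball of radius $c\sqrt\rho$ about a point of $\Omega_{0.8\rho}$ lies in $\Omega_{0.83\rho}$. So (i) follows from Lemma \ref{lem:chart} and the bounds on curvature and injectivity radius. We prove (ii).

\emph{Step 1: averaging.} Let $P_1=(g_E+g_1,|x|^2/4+f_1)$. Cut off $\Psi^*(g,f)-P_1$ between $|x|^2/4=0.84\rho$ and $|x|^2/4=0.85\rho$. This gives a pair $P=P_1+(h',q')$ on all of $\bar M$. By \eqref{eq:tail} and \eqref{eq:wconst}, with $c=w(p)$,
\begin{equation}\label{eq:P}
\VV(P)=1+O(\alpha^3),\qquad \WW(P)=\int_{\Omega_\rho}w\dd\nu+O(\alpha^3)=c+O(\alpha^2).
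\end{equation}
Let $\mathcal A$ denote the Gaussian average over $\R^k$ of a function, or of the $NN$-component of a tensor. Define
\[
g_0=g_1+\mathcal Ah',\qquad f_0=f_1+\mathcal A\Big(q'-\frac12\Tr_{\R^k}h'\Big),\qquad P_0=\Big(g_E+g_0,\frac{|x|^2}4+f_0\Big).
\]
The difference $(h,q)=P-P_0$ is $\OO(\alpha e^{\kappa\bar f})$, and it tends to zero uniformly with all derivatives. By construction,
\begin{equation}\label{eq:avg}
\mathcal Ah=0,\qquad \mathcal A\sigma=0,\qquad\text{where }\sigma=\tfrac12\Tr_{g_E+g_0}h-q .
\end{equation}
Along the segment from $P_0$ to $P$, the weighted measures are uniformly comparable to $\bar\nu$. The $j$-th derivatives along the segment of $\Phi$, $w$ and $\dd\nu/\dd\bar\nu$ are $\OO(\alpha^je^{j\kappa\bar f})$. These bounds are integrable for $j\le3$.

Where $|x|^2/4\le0.84\rho$, both $\Phi(P)$ and $w(P)-c$ are $\OO(\alpha^2e^{\bar f/2})$. Elsewhere they are $\OO(1)$, and that region contributes $O(\alpha^3)$ to each integral below.

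\emph{Step 2: the averaged pair is almost a shrinker.} The operator $\mathcal A$ commutes with operators on $N$, and it annihilates the range of each $\partial_{x_j}-x_j/2$. So \eqref{eq:DPhi} and \eqref{eq:avg} give $\mathcal A\,D\Phi_{P_0}(h,q)=0$. Averaging the Taylor expansion of $\Phi$ at $P_0$ gives
\begin{equation}\label{eq:Phi0}
\|\Phi(g_0,f_0)\|_{C^2(N)}=O(\alpha^2).
\end{equation}
In the same way $D\VV_{P_0}(h,q)=0$, so $v:=\VV(P_0)-1=O(\alpha^2)$.

\emph{Step 3: comparison of entropies.} Let $F(t)=(\WW-(c-1)\VV)(P_0+t(h,q))$. By \eqref{eq:DW},
\[
F'=\int\big(\la\Phi,h\ra+(w-c)\sigma\big)\dd\nu .
\]
At $t=0$, both $\Phi$ and $w$ are pulled back from $N$, so $F'(0)=0$ by \eqref{eq:avg}. By Step 1, $F'(1)=O(\alpha^3)$ and $F'''=O(\alpha^3)$. The trapezoid rule gives $F(1)-F(0)=O(\alpha^3)$, that is,
\[
\WW(g_0,f_0)=\WW(P_0)=\WW(P)+(c-1)v+O(\alpha^3).
\]
The pair $(g_0,f_0+\log(1+v))$ has unit mass. By \eqref{eq:P}, its entropy is
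\[
\frac{\WW(g_0,f_0)}{1+v}+\log(1+v)=\WW(P)+O(\alpha^3).
\]
By Lemma \ref{lem:compact} and \eqref{eq:Phi0}, this entropy also equals $\Theta_N+O(\alpha^{4\gamma_N})$. Since $4\gamma=\min\{4\gamma_N,3\}$, this proves (ii).
\end{proof}

\section{The {\L}ojasiewicz inequality and strong uniqueness}\label{sec:flow}

We return to flows on $[-10,0)$ as in Section \ref{sec:pre}, with $N$ definite. Normalize $\varphi_{-1}=\mathrm{id}$, and write $(g_s,f_s)$ for the modified flow, where $t=-e^{-s}$. Put
\[
E^2=\WW_z(1/2)-\WW_z(2)=2\int_{-\log2}^{\log2}\|\Phi(g_s,f_s)\|_{L^2(\nu)}^2\dd s .
\]

\subsection*{Local estimates}

\begin{lem}\label{lem:pointwise}
Let $t\in[-1,-3/4]$ and $r_{\Rm}(x,t)\ge r>0$. Then at $(x,t)$, for every $j\ge0$,
\[
|\na^{j+1}f|\le C\la f\ra^{j+1},\qquad |\na^j\Phi|+|\na w|+|\partial_tw|\le C\la f\ra^Ce^{f/2}E,
\]
where $C=C(n,Y,r,j)$.
\end{lem}
\begin{proof}
The function $K=(4\pi\tau)^{-n/2}e^{-f}$ is a positive solution of the conjugate heat equation, and it is bounded by (F1). The local gradient estimate of \cite[Theorem 10]{EKNT} gives $|\na f|\le C\la f\ra$ on a parabolic neighborhood of definite size.

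At a point $(x',t')$ of a smaller neighborhood, put $r'=c\la f(x',t')\ra^{-1}$. The gradient estimate and the parabolic Harnack inequality give $K\le CK(x',t')$ on $B(x',r')\times[t',t'+r'^2]$. Schauder estimates then give the bounds on $\na^{j+1}f$. The equation for $f$ gives corresponding bounds on its time derivatives.

Now rescale the two-sided parabolic ball of radius $c\la f(x,t)\ra^{-1}$ about $(x,t)$ to unit size. There the metric and $f-f(x,t)$ are bounded in every $C^j$. Write $A\lesssim B$ for $A\le C\la f(x,t)\ra^CB$, let $\eta=e^{f(x,t)/2}E$, and shrink the ball slightly at each step.

We have $\|\Phi\|_{L^2}\lesssim\eta$ and $\|\Phi\|_{C^j}\lesssim1$ for all $j$. Interpolation gives $\|\Phi\|_{C^j}^2\lesssim\eta$. The form $\mathrm dw=-2\Div_f\Phi$ satisfies $\|\mathrm dw\|_{H^{-1}}\lesssim\eta$. By \eqref{eq:evol}, it solves a linear backward parabolic system with source $2\tau^{-1}\mathrm d|\Phi|^2$. Interior estimates give $\|\mathrm dw\|_{C^j}\lesssim\eta$. The first equation in \eqref{eq:evol} then gives $\|\Phi\|_{C^j}\lesssim\eta$, and the second bounds $\partial_tw$.
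\end{proof}

\begin{lem}\label{lem:persist}
There is $r_2=r_2(N,n,Y)>0$ with the following property. If $(M_i,g_i(-1),x_i)$ converges smoothly to a manifold covered by $\R^k\times N$, then $r_{\Rm}(x_i,t)\ge r_2$ for all $t\in[-1,-3/4]$ and all large $i$.
\end{lem}
\begin{proof}
The self-similar flow on $\R^k\times N$ has bounded curvature on $[-1,-1/2]$. Suppose that at some time $t_0\in[-1,-3/4]$ the slices converge to a quotient of its time-$t_0$ slice. By (F3) and Hamilton's compactness theorem, a subsequence of the flows converges on $[t_0,t_0+c]$ to a complete flow of bounded curvature, where $c=c(N,n,Y)$. By the uniqueness theorem of Chen--Zhu \cite{CZ}, the limit is again a quotient of the self-similar flow. Finitely many steps cover $[-1,-3/4]$, and (F3) gives the bound.
\end{proof}

\subsection*{Transport of the Nash entropy}
For $t=-e^{-s}$ and $\ell>0$ put
\[
r(x,s)=r_{\Rm}(\varphi_t(x),t),\qquad \NN(x,s;\ell)=\NN_{\varphi_t(x),t}\big(e^{-s}(e^\ell-1)\big).
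\]
The second quantity is the Nash entropy based at modified time $s$ and evaluated at modified time $s-\ell$. Let $s_1=\log(4/3)$.

\begin{lem}\label{lem:transport}
Consider a sequence of flows, with times $s,s'\in[0,s_1]$ and open sets $B\ni x$ that depend on the index. Suppose that the diameters of $B$ in $g_s$ and in $g_{s'}$ tend to zero, and that $E^2/\nu(B)\to0$. Then for every fixed $\ell_0\in(0,1/4]$,
\[
\int_{\ell_0}^{2\ell_0}\big(\NN(x,s;\ell)-\NN(x,s';\ell)\big)\dd\ell\to0 .
\]
\end{lem}
\begin{proof}
In the modified gauge the heat equation is $\partial_sv=\Delta_{f_s}v$. Let $\mathcal P_{a,b}$ be its propagator from time $a$ to time $b$, and let $\mathcal P^*_{a,b}$ be the adjoint in $L^2(\nu)$. Put $\xi=1_B/\nu(B)$. The maximum principle, applied in the original gauge to $v^2+2(t-t_0)|\na v|^2$, and the energy identity give
\begin{equation}\label{eq:heat}
|\na\mathcal P_{a,b}\eta|\le C(b-a)^{-1/2}\|\eta\|_\infty,\qquad \int_a^b\|\na\mathcal P^*_{r,b}\xi\|_{L^2(\nu)}^2\dd r\le\frac1{\nu(B)} .
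\end{equation}
Let $\pi_{s,\ell}$ be the heat kernel measure $\eta\mapsto(\mathcal P_{s-\ell,s}\eta)(x)$, and let $\tilde\pi_{s,\ell}=(\mathcal P^*_{s-\ell,s}\xi)\nu$. Then $\tilde\pi_{s,\ell}\le\nu/\nu(B)$. By \eqref{eq:heat} and the diameter assumption, $\pi_{s,\ell}-\tilde\pi_{s,\ell}\to0$ in total variation, uniformly for $\ell\in[\ell_0,2\ell_0]$. The same holds with $s'$ in place of $s$.

Since $\nu$ is fixed and $\partial_sg=2\Phi$, we have $\int(\partial_s\Delta_{f_s})v\cdot v'\dd\nu=2\int\Phi(\na v,\na v')\dd\nu$. Duhamel's formula gives
\[
\frac{\mathrm d}{\mathrm db}\int\eta\dd\tilde\pi_{b,\ell}=2\int_{b-\ell}^b\int_M\Phi\big(\na\mathcal P_{b-\ell,r}\eta,\na\mathcal P^*_{r,b}\xi\big)\dd\nu\dd r .
\]
For $|\eta|\le1$, the right side is at most
\[
C\int_{b-\ell}^b(r-b+\ell)^{-1/2}\|\Phi(r)\|_{L^2(\nu)}\|\na\mathcal P^*_{r,b}\xi\|_{L^2(\nu)}\dd r
\]
in absolute value. Integration in $\ell$ removes the singular factor. By Cauchy--Schwarz and \eqref{eq:heat},
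\[
\int_{\ell_0}^{2\ell_0}\|\tilde\pi_{s,\ell}-\tilde\pi_{s',\ell}\|_{TV}\dd\ell\le CE\nu(B)^{-1/2}\to0 .
\]
So the measures $\pi=\pi_{s,\ell}\dd\ell$ and $\pi'=\pi_{s',\ell}\dd\ell$ on $M\times[\ell_0,2\ell_0]$ satisfy $\|\pi-\pi'\|_{TV}\to0$.

Let $\beta$ and $\beta'$ be the potentials of the two heat kernels. Then
\[
\pi_{s,\ell}=(1-e^{-\ell})^{-n/2}e^{f_{s-\ell}-\beta}\nu,\qquad \NN(x,s;\ell)=\int\beta\dd\pi_{s,\ell}-\frac n2,
\]
and likewise for $s'$. Because $\partial_sf=\Tr\Phi$, the function $f_{s-\ell}-f_{s'-\ell}$ has norm at most $CE\nu(B)^{-1/2}$ in $L^2(\tilde\pi_{s,\ell})$. Hence it tends to zero in $\pi$-measure. Also $\mathrm d\pi'/\mathrm d\pi\to1$ in $\pi$-measure. Therefore $\beta-\beta'\to0$ in $\pi$-measure. By (F1) and \eqref{eq:moment}, $\int\beta^2\dd\pi$ and $\int\beta'^2\dd\pi'$ are bounded. Truncating $\beta$ and $\beta'$ shows that $\int\beta\dd\pi-\int\beta'\dd\pi'\to0$.
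\end{proof}

\subsection*{Extension of the regular region}
If $(M,g_0,f_0)$ is $\delta$-close to the model through $\psi$, we set $p=\psi(\bar p)$ and define $\Omega_r$ using $f_0$.

\begin{prop}\label{prop:extension}
There are $r_1,\delta>0$, depending only on the model and $Y$, with the following property. Suppose that $(M,g_0,f_0)$ is $\delta$-close to the model and that $E\le e^{-0.52\rho^*}\le\delta$. Then for $x\in\Omega_{\rho^*}$ and $s\in[0,1/4]$,
\begin{equation}\label{eq:ext}
r(x,s)\ge r_1,\qquad |f_s(x)-f_0(x)|+|w(x,s)-\Theta|\le1 .
\end{equation}
\end{prop}
\begin{proof}
By (F2), choose $\ell_0\le1/4$ so that $r(x,s_1)\ge r_2$ implies $\NN(x,s_1;2\ell_0)\ge-\epsilon_n/2$. Then choose $r_1\le r_2$ so that $\NN(x,s;\ell_0)\ge-\epsilon_n$ implies $r(x,s)\ge r_1$ for $s\in[0,s_1]$.

Suppose that the proposition fails along a sequence with $\delta\to0$. Call a height $\rho$ good if $r(\cdot,0)\ge r_1$ and $|w(\cdot,0)-\Theta|\le1$ on $\Omega_\rho$. By Lemma \ref{lem:persist}, every fixed height is eventually good. Let $\rho$ be the largest good integer not exceeding $\rho^*$, so that $\rho\to\infty$. We will prove \eqref{eq:ext} on $\Omega_{\rho+1}$. Then $\rho+1$ is good, hence $\rho+1>\rho^*$, and we have a contradiction.

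Since $E\le e^{-0.52\rho}$, Lemma \ref{lem:pointwise} has the following consequence.
\begin{enumerate}
\item[$(*)$] At points where $r_{\Rm}\ge r_1/2$ and $f\le1.02\rho$, the quantities $\Phi$, $\na w$ and $\partial_tw$ are exponentially small in $\rho$.
\end{enumerate}

\emph{Step 1: forward, in the original gauge.} By Shi's estimates, (F1), (F3) and Lemma \ref{lem:pointwise}, the slices $(M,g_0,f_0)$ are regular up to height $\rho$. Let $\Omega'=\Omega_{0.76\rho}$. Theorem \ref{thm:static} and Lemma \ref{lem:persist} give $r_{\Rm}\ge r_2$ on $\Omega'\times[-1,-3/4]$, and $w(\cdot,-1)=\Theta+o(1)$ on $\Omega'$.

Fix $x\in\Omega'$. As long as $f(x,t)\le1.02\rho$, it follows from $(*)$ and \eqref{eq:tauf} that
\begin{equation}\label{eq:forward}
w(x,t)=\Theta+o(1),\qquad \tau f(x,t)=f(x,-1)+O(1).
\end{equation}
Since $0.76\cdot\frac43<1.014$, this continues up to $t=-3/4$. At that time $f\le1.014\rho$ on $\Omega'$, and $f\ge1.01\rho$ on $\partial\Omega'$.

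\emph{Step 2: backward, in the modified gauge.} Let $U=\varphi_{-3/4}^{-1}(\Omega')$. We claim that $\NN(x,s;\ell_0)>-\epsilon_n$ on $U\times[0,s_1]$. This holds at $s_1$, by the choice of $\ell_0$. If the claim fails at some $x\in U$, let $s'$ be the largest time with $\NN(x,s';\ell_0)=-\epsilon_n$.

Then $r(x,s)\ge r_1$ for $s\in[s',s_1]$. By $(*)$ and $\partial_sf=\Tr\Phi$, we have $f_s(x)=f_{s_1}(x)+o(1)$ on this interval. By the gradient bound for $f$, $(*)$ applies on the whole $g_s$-ball of radius $\rho^{-3/2}$ about $x$. Let $B$ be the $g_{s_1}$-ball of radius $\rho^{-2}$ about $x$. Since $\partial_sg=2\Phi$, its $g_{s'}$-diameter is at most $4\rho^{-2}$. Moreover,
\[
\nu(B)\ge c\rho^{-2n}e^{-1.02\rho},\qquad E^2\le e^{-1.04\rho}.
\]
Lemma \ref{lem:transport} and the monotonicity of $\NN$ in $\ell$ now give
\[
\NN(x,s';\ell_0)\ge\NN(x,s_1;2\ell_0)-o(1)\ge-\frac{\epsilon_n}2-o(1).
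\]
This contradiction proves the claim.

Thus $r\ge r_1$ on $U\times[0,s_1]$. By $(*)$, both $f_s(x)$ and $w(x,s)$ vary by $o(1)$ in $s$. So \eqref{eq:ext} holds on $U$, and $f_0>\rho+1$ on $\partial U$.

Finally, $p\in U$. Indeed, while the curve $\varphi_t(p)$ stays in $\Omega'$, the value $f(\varphi_t(p),t)$ changes by $o(1)$. By \eqref{eq:forward}, $f(\varphi_t(p),-1)$ stays bounded, so the curve cannot reach $\partial\Omega'$. As $\Omega_{\rho+1}$ is connected and avoids $\partial U$, we conclude that $\Omega_{\rho+1}\subset U$.
\end{proof}

\subsection*{The {\L}ojasiewicz inequality}

\begin{proof}[Proof of Theorem \ref{thm:loja}]
Rescale so that $\tau=1$. If the theorem is false, there is a sequence of flows with $\delta\to0$, and numbers $\mathcal E>0$, such that
\[
E\le\mathcal E,\qquad \mathcal E^{-2\gamma}|\WW_z(1)-\Theta|\to\infty .
\]
Since $\WW_z$ is bounded, $\mathcal E\to0$. Define $\rho^*$ by $\mathcal E=e^{-0.52\rho^*}$. Choose $s\in[0,1/4]$ with $\|\Phi(g_s,f_s)\|_{L^2(\nu)}\le2\mathcal E$.

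By Proposition \ref{prop:extension} and Lemma \ref{lem:pointwise}, the slices $(M,g_s,f_s,p)$ converge to the model and are regular up to height $\rho=\rho^*-2$. We work on these slices, using the notation of Section \ref{sec:static}. Note that $\alpha^2$ is comparable to $\mathcal E$.

Let $\chi$ be a cutoff that equals $1$ on $\Omega_{\rho-1}$ and $0$ outside $\Omega_\rho$, and is a function of $f$ in between. By the Poincar\'e inequality and \eqref{eq:tail},
\[
\nu(\Omega_{\rho-1})\,\nu(M\setminus\Omega_\rho)\le\operatorname{Var}_\nu\chi\le2\int|\na\chi|^2\dd\nu\le\rho^Ce^{-\rho}.
\]
So $A=M\setminus\Omega_{\rho-1}$ has measure at most $\rho^Ce^{-\rho}$. Splitting $A$ at $f=10\rho$ and using (F1) and \eqref{eq:moment} gives $\int_A|f|\dd\nu\le\rho^Ce^{-\rho}$. By the last formula in \eqref{eq:w},
\[
\Big|\int_M(1-\chi)w\dd\nu\Big|\le\int|\na\chi||\na f|\dd\nu+\int_A(|f|+n)\dd\nu+\sqrt n\,\|\Phi\|_{L^2(\nu)}\,\nu(A)^{1/2}=O(\alpha^3).
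\]
Theorem \ref{thm:static}(ii) now gives $\WW(g_s,f_s)=\Theta+O(\mathcal E^{2\gamma})$. Since $|\WW(g_s,f_s)-\WW_z(1)|\le\mathcal E^2$, this is a contradiction.
\end{proof}

\subsection*{Strong uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $(g_s,f_s)=(g^z(s),f^z(s))$ and
\[
D(s)=\Theta-\WW_z(e^{-s}),\qquad E(s)^2=D(s-\log2)-D(s+\log2).
\]
The function $D$ is bounded and nonincreasing, so $E(s)\to0$. Theorem \ref{thm:loja}, applied at the times $s_i$ of the given blow-up sequence, shows that $D\searrow0$. Fix a small $\delta$ for which Theorem \ref{thm:loja} and Proposition \ref{prop:extension} hold, and put $K=\{\bar f\le\delta^{-1}\}$.

\emph{Step 1: the flow stays close to the model.} At any large time $s$ at which the flow is $\delta$-close to the model,
\begin{equation}\label{eq:D}
D(s-\log2)\le D(s)+E(s)^2\le CE(s)^{2\gamma}.
\end{equation}
Let $\beta=1-\frac1{2\gamma}>0$. By concavity and \eqref{eq:D},
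\[
D(s-\log2)^\beta-D(s+\log2)^\beta\ge cE(s).
\]
Hence, on any interval $[a,b]$ of such times,
\begin{equation}\label{eq:length}
\int_a^bE(s)\dd s\le CD(a-\log2)^\beta .
\end{equation}
For large $i$, choose $\psi_0:K\to M$ with error at most $\delta/2$ at time $s_i$, and let $p=\psi_0(\bar p)$. Suppose that the error of $\psi_0$ is at most $\delta$ at a time $s\ge s_i$. Since $E(s)$ is small, Proposition \ref{prop:extension} applies with $\rho^*>\delta^{-1}+1$, and then $\psi_0(K)\subset\Omega_{\rho^*}$. By Lemma \ref{lem:pointwise},
\[
[\partial_s\psi_0^*g_s]_{[1/\delta]}+[\partial_s\psi_0^*f_s]_{[1/\delta]}\le CE(s),
\]
with $C$ independent of $i$. By \eqref{eq:length}, if $i$ is large, the error of $\psi_0$ never reaches $\delta$. We fix such an $i$.

\emph{Step 2: decay.} Now \eqref{eq:D} holds for all $s\ge s_i$. It says that
\[
D(s+\log2)\le D(s-\log2)-cD(s-\log2)^{1/\gamma}.
\]
Thus $D(s)\le Cs^{-\gamma/(1-\gamma)}=Cs^{-2\theta-1}$. Since $\beta(2\theta+1)=\theta$, we obtain
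\begin{equation}\label{eq:rate}
E(s)\le Cs^{-\theta-1/2},\qquad \int_s^\infty E\le Cs^{-\theta}.
\end{equation}
As $\theta\le1$, we have $(\theta+\frac12)/0.52>2\theta$. So for large $s$, Proposition \ref{prop:extension} applies with $\rho^*=2\theta\log s$. On the component $\Omega(s)$ of $\{f_s\le2\theta\log s\}$ that contains $p$, it gives
\begin{equation}\label{eq:Omega}
\Phi=\OO(E(s)e^{f_s/2}),\qquad |\na f_s|^2=f_s+O(1).
\end{equation}

\emph{Step 3: the limit.} Fix $c<c'<2\theta$. For large $a$, let $U_a$ be the component of $\{f_a\le c'\log a\}$ that contains $p$. As long as $|f_s-f_a|\le1$ on $U_a$, we have $U_a\subset\Omega(s)$. Then \eqref{eq:rate} and \eqref{eq:Omega} give
\[
|f_s-f_a|\le C(\log a)^Ca^{c'/2-\theta}<\tfrac12 .
\]
Hence $U_a\subset\Omega(s)$ for all $s\ge a$. Integrating $\partial_sg=2\Phi$ and $\partial_sf=\Tr\Phi$, and inducting on the number of derivatives, we find that $(g_s,f_s)$ converges smoothly on $U_a$ to a pair $(g_\infty,f_\infty)$. With constants independent of $a$,
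\begin{equation}\label{eq:conv}
(g_s-g_\infty,\ f_s-f_\infty)=\OO\big(e^{f_\infty/2}s^{-\theta}\big)\quad\text{on }U_a,\text{ for }s\ge a,
\end{equation}
where derivatives are taken with respect to $g_\infty$.

Each $U_a$ lies in the interior of $U_{a'}$ when $a'$ is large enough. The union $U$ of the $U_a$ is therefore open and connected, and it does not depend on $c'$. We have $f_\infty\ge c'\log a-1$ on $\partial U_a$, and $|\na f_\infty|^2\le f_\infty+C$. Hence $(U,g_\infty)$ is complete, and $(M,g_s,f_s,p)$ converges smoothly to $(U,g_\infty,f_\infty,p)$.

Along the given blow-up sequence the flow also converges to the model, with some base points $p_j$. Balls of a fixed radius about $p$ and about $p_j$ both have $\nu$-measure greater than $1/2$, so these points stay a bounded distance apart. Thus there is an isometry $\psi:(\bar M,\bar g)\to(U,g_\infty)$ with $\psi^*f_\infty=\bar f$. For large $s$, the set $\psi(\{\bar f\le c\log s\})$ is connected, contains $p$ and avoids $\partial U_s$. It therefore lies in $U_s$, and \eqref{eq:conv} with $a=s$ gives \eqref{eq:main}.
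\end{proof}

\section{Examples and optimality}\label{sec:ex}

\subsection*{Definite shrinkers}
On $N$ we have $\phi_N=-\Delta_{f_N}f_N=\scal+|\na f_N|^2-m/2$ and $\Delta_{f_N}\scal=\scal-2|\Ric|^2$. Integrating the last equation against $1$ and $\phi_N$, we obtain
\begin{equation}\label{eq:QRic}
Q_2(\Ric)=\int_N(1+\phi_N)\scal\dd\nu_N=\frac12\Big(m-\int_N\phi_N^3\dd\nu_N\Big).
\end{equation}

\begin{prop}\label{prop:examples}
$N$ is definite in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\scal>m/2-1$ at a minimum point of $f_N$. This includes Einstein manifolds, the shrinker on the one-point blow-up of $\CP^d$ for $d\ge2$, all compact K\"ahler--Ricci shrinker surfaces, and the product of any one of these with an Einstein manifold.
\item $m=4$ and $\EE_1=0$.
\item $\EE_2=\R\,\Ric$, all other $\EE_l$ vanish, and $\int\phi_N^3\dd\nu_N\ne m$.
\end{enumerate}
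\end{prop}
\begin{proof}
In (i) we have $\phi_N>-1$. In (ii), $\phi_N>-2$ because $\scal>0$. Case (iii) follows from \eqref{eq:QRic}. It remains to check the K\"ahler examples in (i).

By Wang--Zhu \cite{WZ}, a toric Fano manifold with anticanonical polytope $P$ carries a K\"ahler--Ricci shrinker. Its $\phi_N$ is the linear function on $P$ for which $e^{-\phi_N}\dd y$ has barycenter $0$, and this measure is proportional to the push-forward of $\nu_N$. A compact K\"ahler--Ricci shrinker surface that is not Einstein is a one-point or two-point blow-up of $\CP^2$ with this metric \cite{Ti,TZ}.

In both families, symmetry gives $\phi_N=cy$ for one linear coordinate $y$. For the one-point blow-up of $\CP^d$, Lebesgue measure projects to a multiple of $(d+y)^{d-1}\dd y$ on $[-1,1]$. For the two-point blow-up of $\CP^2$, it projects to a multiple of $(2-|y|)\dd y$ on $[-1,2]$. After weighting by $e^{-cy}$, the mean of $y$ is decreasing in $c$, and it is positive at $c=0$. It is negative at $c=1$. In the first case this is because $(d+y)^{d-1}e^{-y}$ is decreasing. In the second case,
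\[
\int_{-1}^2y(2-|y|)e^{-y}\dd y\le-2\int_0^1y^2(2-y)\dd y+\frac1e\int_1^2y(2-y)\dd y=-\frac56+\frac2{3e}<0 .
\]
Hence $0<c<1$, and $\phi_N\ge-c>-1$.
\end{proof}

\begin{exmp}\label{ex:negative}
The form $Q_2$ can be indefinite. Let $q=[d^{2/5}]$, and let $N$ be the toric shrinker of real dimension $m=2d+4$ with polytope
\[
\Big\{y,y'\ge-1,\quad y+y'\le1,\quad x_1,\dots,x_d\ge-1,\quad \sum x_j\le1+qy\Big\}.
\]
The conditional means of $y'$ and $x_j$, given $y$, are multiples of $y$. So $\phi_N=cy$, and $y\in[-1,2]$ has $\nu_N$-density proportional to
\[
(2-y)\Big(1+\frac{qy}{d+1}\Big)^de^{-cy}=(2-y)e^{(q-c)y+o(1)}\qquad(d\to\infty).
\]
The density $\frac29(2-y)$ has mean $0$ and third moment $1/5$. Hence $c=q+o(1)$ and $\int\phi_N^3\dd\nu_N=(\frac15+o(1))q^3$, which exceeds $m$ for large $d$. By \eqref{eq:QRic}, $Q_2(\Ric)<0$. On $N\times S^2$, the Ricci tensors of the two factors both lie in $\EE_2$, and $Q_2$ has opposite signs on them. Our theorems do not cover this product.
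\end{exmp}

\subsection*{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to prove the claims about the rate. Indeed, if \eqref{eq:loja} held along one of these flows with a larger exponent, then Steps 2 and 3 in the proof of Theorem \ref{thm:main} would give a faster rate on compact sets.

\emph{The case $N=S^m$.} Angenent--Knopf \cite{AK} construct rotationally and reflection symmetric Type I neckpinches on $S^{m+1}$ that become cylindrical at the equator. The equator has radius
\[
\sqrt{2(m-1)|t|}\,\Big(1-\frac{1+o(1)}{4s}\Big),\qquad s=-\log|t| .
\]
So the rescaled sectional curvature there exceeds the largest sectional curvature of the cylinder by at least $c/s$.

Let $z$ be the limit of a point $x$ of the equator. The Type I bound and Perelman's comparison with the reduced distance \cite[Section 9]{Pe} give $f_z(x,t)\le C$. Hence the rescaled unit ball about $x$ has $\nu$-measure at least $c$. It follows that the tangent flow at $z$ is the cylinder, and that, in the modified gauge, $x$ stays in the image under $\psi$ of a fixed compact set. This proves the claim for $k=1$. For general $k$, take the product with a flat torus.

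\emph{The case $N=S^2\times S^2$.} This shrinker has an obstruction of order three by Sun--Zhu \cite{SZ}. We construct a slowly converging flow on a center manifold; compare \cite[Section 8]{Li2} for slow solutions near compact shrinkers.

Let $g_S$ be the round metric on $S^2$ with $\Ric=g_S/2$, and let $y\in[-1,1]$ be the height function. Then $\na^2y=-\frac12yg_S$ and $|\na y|^2=\frac12(1-y^2)$. Consider the metrics $e^\omega g_S+e^{2v}g_S$, where $\omega$ and $v$ are rotationally symmetric functions on the first factor. Up to diffeomorphisms, the rescaled Ricci flow $\partial_sg=g-2\Ric$ is
\begin{align*}
\partial_s\omega&=1-e^{-\omega}(1-\Delta\omega)+2e^{-\omega}|\na v|^2+\Div X+X\omega,\\
\partial_sv&=e^{-\omega}\Delta v+\tfrac12(1-e^{-2v})+Xv,
\end{align*}
where all operators refer to $g_S$, and $X$ is any vector field for which $4e^{-\omega}\mathrm dv\otimes\mathrm dv+L_Xg_S$ is pure trace. Since $S^2$ has no transverse traceless tensors, there is a unique such field $X_0$ orthogonal to the conformal Killing fields. We take $X=X_0+b\na y$, where $b$ is the mean of $\omega y$.

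The linearization at $0$ is $(\omega,v)\mapsto((\Delta+1)\omega-by,(\Delta+1)v)$. It has real spectrum, and its kernel is spanned by $(0,y)$. So there is a one-dimensional center manifold \cite[Chapter 9]{Lu}, parametrized by the coefficient $a$ of $y$ in $v$. Solving the equations to second order gives, up to $O(a^3)$,
\[
X=-a^2\na(y^2),\qquad \omega=a^2(y^2-1),\qquad v=ay+\frac{a^2}2(1-y^2).
\]
In the equation for $v$, the quadratic term $-a^2y^2$ is orthogonal to $y$. The nonlinear terms of order $a^3$ add up to
\[
y(y^2-1)-y(1-y^2)+\tfrac23y^3-y(1-y^2)=-3y(1-y^2)+\tfrac23y^3 .
\]
Since $y$ is uniformly distributed on $[-1,1]$, projecting onto $y$ gives
\[
a'=-\tfrac45a^3+O(a^4).
\]
A solution with small $a(0)>0$ converges to $0$, with $a\sim(8s/5)^{-1/2}$. It defines a closed Ricci flow whose rescalings converge to $S^2\times S^2$, with rescaled scalar curvature $2+2ay+O(a^2)$.

The product of this flow with a flat $k$-torus has tangent flow $\R^k\times S^2\times S^2$. On every slice $S^2\times S^2$, the rescaled scalar curvature differs somewhere from $2$ by at least $cs^{-1/2}$. These slices have bounded diameter, so the convergence is not $o(s^{-1/2})$ on compact sets.
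\end{proof}

\end{document}
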